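\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\BC{\mathbb C}\def\BP{\mathbb P}\def\BZ{\mathbb Z}
\def\BS{\mathbb S}\def\BO{\mathbb O}
\def\cO{\mathcal O}\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cF{\mathcal F}
\def\II{\mathit{II}}
\def\Pic{\operatorname{Pic}}
\def\Sec{\operatorname{Sec}}
\def\mult{\operatorname{mult}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A sharp codimension bound for manifolds with quadratic entry loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I prove that an $n$-dimensional projective manifold with local quadratic
entry loci and secant defect $\delta\geq 3$ has codimension at most
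$\frac54(n-\delta)$, unless it is a quadric, a Grassmannian of lines or a
hyperplane section of one. The spinor tenfold, the Cayley plane and their
linear sections attain the bound.
\end{abstract}
\maketitle

\section{Introduction}

Let $X^n\subset\BP^{n+a}$, $a\geq 1$, be a smooth, irreducible, nondegenerate
complex projective variety, and let $\delta=2n+1-\dim\Sec X$ be its secant
defect. A positive secant defect is visible in the second fundamental form at
a general point: for a general tangent vector $v$, the kernel of
$\II(v,\cdot)$ has dimension $\delta-1$. The irreducible compact Hermitian
symmetric spaces of rank two are the quadrics, the Grassmannians $G(2,m)$, the
spinor tenfold $\BS_{10}$ and the Cayley plane $\BO\BP^2$, with
$\delta=n,4,6,8$ respectively. Landsberg \cite{Lrigid,Lgh} proved that, apart
from the quadrics, each of them is determined by its second fundamental form.
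{\it How much of this rigidity is left if one knows only the numbers $n$, $a$
and $\delta$?}

The standard setting for this question is the following. One calls $X$ a
manifold with {\it local quadratic entry loci}, or an {\it LQEL manifold}, if
two general points of $X$ lie on a $\delta$-dimensional quadric contained in
$X$. It is a {\it QEL manifold} if for general $z\in\Sec X$ the whole entry
locus of $z$, that is, the closure of the set of endpoints of the secant lines
through $z$, is a smooth $\delta$-dimensional quadric. By Scorza's lemma, $X$ is
LQEL whenever $\delta>0$, $\Sec X\neq\BP^{n+a}$, and the projection of $X$ from a
general tangent space has generically finite Gauss map, see \cite{Rbook,Han}.

Ionescu and Russo \cite{IR2} conjectured that QEL manifolds whose Picard group
is generated by the hyperplane class are linear sections of rational
homogeneous varieties. The classification results I know of concern extreme
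values of the invariants. Russo \cite{R1} classified the LQEL manifolds with
$\delta\geq n/2$, and Fu \cite{Fu} bounded $\delta$ logarithmically in $n$ for
LQEL manifolds other than quadrics. Zak \cite[Ch.~VI]{Zak} classified the
secant defective manifolds that attain his upper bound for the codimension.
For $\delta=4$ he obtains $G(2,m)$, with $a=n(n-2)/8$. Han \cite{Han}, under the
hypothesis of Scorza's lemma, treated the codimensions within $n-2$ of that of
the Veronese variety. I show that for $\delta\geq 3$ rigidity already begins at
a codimension that is linear in $n$, and I determine the threshold.

\begin{theorem}\label{main}
Let $X^n\subset\BP^{n+a}$ be an LQEL manifold with $\delta\geq 3$. Then at least
one of the following holds.

1. $X$ is a quadric hypersurface, or an isomorphic (possibly trivial)
projection of the Pl\"ucker embedded $G(2,m)$, $m\geq 5$, or of a smooth
hyperplane section of it.

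2. $n-\delta$ is divisible by four, and
$$
a\leq \tfrac54\,(n-\delta).
$$
\end{theorem}

Equality holds for $\BS_{10}$, where $(n,a,\delta)=(10,5,6)$, for $\BO\BP^2$,
where $(n,a,\delta)=(16,10,8)$, and for their general linear sections with
$\delta\geq3$. In their linearly normal embeddings all the varieties in 1.
violate the inequality. Thus:

\begin{corollary}
A linearly normal LQEL manifold with $\delta\geq 3$ is a quadric, a Grassmannian
of lines or a hyperplane section of one if and only if $4a>5(n-\delta)$.
\end{corollary}

The proof is a study of the second fundamental form of the variety of lines
through a general point of $X$. Its main step is the following result. For a
quadratic map $\II$ between spaces of equal dimension, I call
$J(x)=\det\II(x,\cdot)$ its Jacobian.

\begin{theorem}\label{cremona}
Let $Y^{k+1}\subset\BP^{2k+2}$, $k\geq1$, be a QEL manifold with $\delta=1$ and
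$\Pic Y=\BZ\cO(1)$. Then $k$ is even, and the second fundamental form of $Y$ at a
general point is a Cremona transformation of $\BP^k$. Its inverse has degree
$\frac k2+1$, and its Jacobian has no multiple factor.
\end{theorem}

I then show that if $Y$ lies on too many quadrics, the restriction of the
Jacobian to a general line is divisible by the square of a Pfaffian.

The passage to the variety of lines is due to Russo \cite{R1}. The divisibility
in Theorem \ref{main} follows quickly from the results quoted in \S2, so the
new content of the theorem is the inequality. The numerical arguments in \S3
are modeled on those of Ein and Shepherd-Barron \cite{ESB} for Cremona
transformations with smooth connected base scheme, a hypothesis that is not
available here. Attaching a skew matrix to a linear syzygy is a standard
device, see e.g. \cite{Sch}.

Theorem \ref{main} falls short of a complete classification. I do not prove
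that the manifolds in 2., or even those attaining equality, are linear sections
of homogeneous varieties.

\section{Second fundamental forms and lines}

Let $Y\subset\BP W$ be a smooth variety and let $p\in Y$. I write $\hat T_p\subset W$
for the affine tangent space. Suppressing twists, put $T=\hat T_p/\hat p$ and
$N=W/\hat T_p$, so that $\II$ is a symmetric bilinear map $T\times T\to N$. The
{\it tangential projection} $\pi:Y\dashrightarrow\BP N$ is the projection from
$\hat T_p$. It is a submersion at a point $u\notin\BP\hat T_p$ exactly when
$\hat T_p+\hat T_u=W$.

I use the deformation theory of free rational curves as in \cite[Ch.~II]{Kol}. If
$p$ is general, all lines and smooth conics of $Y$ through $p$ are free. The
directions $b$ of the lines $\ell\subset Y$ through $p$ then form a smooth, possibly
disconnected, subvariety of $\BP T$. It has dimension $-K_Y\cdot\ell-2$ at $b$, and
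$\II(b,b)=0$. I call it the {\it variety of lines} of $Y$. I also need the
following results.

\smallskip

(a) (\cite{FH,GH}) If $X^n$ is smooth and $\delta>0$, then the union of its embedded
tangent spaces is $\Sec X$. The dimension of this union is
$n+\operatorname{rank}\II(v,\cdot)$, for $v$ a general tangent vector.

\smallskip

(b) (\cite[\S\S1,2]{R1}) A general hyperplane section of an LQEL manifold of defect
$\delta\geq2$ is an LQEL manifold of defect $\delta-1$. A QEL manifold whose secant
variety is the ambient space is linearly normal. If $X^n$ is LQEL with
$\delta\geq3$, then $X$ is Fano with $\Pic X=\BZ\cO(1)$, and its variety of lines is
an irreducible QEL manifold in $\BP^{n-1}$, of dimension $\frac{n+\delta}2-2$ and
defect $\delta-2$, with secant variety $\BP^{n-1}$.

\smallskip

(c) (\cite{IRcc}) Let $Y^q$ be a linearly normal manifold in which two general
points lie on a smooth conic. Then either $\Pic Y=\BZ\cO(1)$, or $Y$ is one of the
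following: $v_2(\BP^q)$; its projection from the span of $v_2(\BP^s)$,
$0\leq s\leq q-2$; a Segre variety $\BP^\alpha\times\BP^\beta$; a hyperplane section of a
Segre variety with $\alpha,\beta\geq2$.

\smallskip

(d) (Mok \cite{Mok}, Hwang and Li \cite{HL}) Let $X$ be a Fano manifold with
$\Pic X=\BZ\cO(1)$ that is covered by lines, and let $q\geq2$. If its variety of
lines is the Segre variety $\BP^1\times\BP^q\subset\BP^{2q+1}=\BP T$, then
$X\simeq G(2,q+3)$. If it is the $q$-dimensional rational normal scroll
$S(1,\dots,1,2)\subset\BP^{2q}=\BP T$, then $X$ is a symplectic or odd symplectic
Grassmannian of lines, that is, a smooth hyperplane section of $G(2,q+3)$.

\begin{lemma}\label{line}
Let $\ell\subset Y$ be a free line through $p$ with direction $b$, and let
$\iota=-K_Y\cdot\ell$. For every $v\in\ell$, the image of $\hat T_v$ in $N$ lies in
$\II(b,T)$. Moreover there is a subspace of dimension $\iota$, containing $\hat p$ and
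contained in every $\hat T_v$, whose image in $T$ lies in $\ker\II(b,\cdot)$.
\end{lemma}

\begin{proof}
The bundle $\hat T|_\ell$ is a subbundle of $W\otimes\cO$, and $\hat T(1)|_\ell$ is an
extension of $T_Y|_\ell$ by $\cO$, so it is globally generated of degree $\iota$. Hence
$\hat T|_\ell=\cO^{\iota}\oplus\cO(-1)^{\beta}$ for some $\beta$. The first summand is the
required constant subspace. Each copy of $\cO(-1)$ is spanned by a vector
$e_0+se_1$, where $s$ is an affine coordinate centered at $p$, and the class of $e_1$
in $N$ is $\II(b,e_0)$.
\end{proof}

\section{Cremona tools}

Throughout this section $Y^{k+1}\subset\BP W=\BP^{2k+2}$ is as in Theorem
\ref{cremona}, $h$ is the hyperplane class, and $p\in Y$ is a general point. Note
that $\Sec Y=\BP W$, and that $T$ and $N$ both have dimension $k+1$. Let
$\psi:\BP T\dashrightarrow\BP N$ be the map $x\mapsto\II(x,x)$.

A conic through two general points of $Y$ lies in the entry locus of a general
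point of the line joining them. So there is exactly one such conic $C$. Its
normal bundle $N_C$ is ample, and $C$ has no deformations fixing two points, so
$N_C=\cO(1)^k$ and $-K_Y\cdot C=k+2$. Since $\Pic Y=\BZ h$, we may write
$$
k=2r+2,\qquad -K_Y=(r+2)h,\qquad r\geq0 .
$$

\subsection{Tangent spaces at two points}

\begin{lemma}\label{span}
The pairs $(v,u)$ with $\hat T_v+\hat T_u\neq W$ form a subset of codimension at least
two in $Y\times Y$.
\end{lemma}

\begin{proof}
Blow up the diagonal of $Y\times Y$, with exceptional divisor $E$, and let $P$ be the
$\BP^1$-bundle of secant lines over the blow-up. Its general point is a triple
$(v,u,z)$ with $z$ on the line $vu$. Let $\rho:P\to\BP W$ be the map to $z$. It is
surjective and its general fiber is the entry conic, so $\rho_*\cO=\cO$. Put
$H=\rho^*\cO(1)$. The sections $Z_1=\{z=v\}$ and $Z_2=\{z=u\}$ have classes
$H+E-h_2$ and $H+E-h_1$. So $\Pic P$ is generated by $H,Z_1,Z_2$, which have degree
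zero on the general fiber of $\rho$, and by $h_1$, which has positive degree on it.

Suppose the set in question contains a prime divisor, and let $D\subset P$ be the
corresponding prime divisor. At a triple of distinct points the image of $d\rho$ is
$(\hat T_v+\hat T_u)/\hat z$. So $\rho$ is nowhere a submersion on $D$, and $D$ misses the
general fiber. Therefore $D+b_1Z_1+b_2Z_2$ is the divisor of a rational section of
$\rho^*\cO(m)$, for some integers $b_1,b_2,m$. This section is regular over
$\BP W\setminus Y$, and $Y$ has codimension at least two, so it is the pullback of a
nonconstant form $f$. As $Z_1,Z_2$ map to $Y$, the divisor $D$ dominates $\{f=0\}$. It
has multiplicity one in $\rho^*f$, so $\rho$ is a submersion at a general point of $D$.
This is a contradiction.
\end{proof}

\subsection{Conics through a point}
Let $C\subset Y$ be a smooth conic or a pair of distinct incident lines. Let $v,u$ be
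distinct smooth points of $C$, on different components if $C$ is reducible. Call
$(C,v,u)$ {\it good} if the components of $C$ are free and
$$
H^0(N_C(-v-u))=0,\qquad \hat T_v+\hat T_u=W .
$$
The condition is open, and symmetric in $v$ and $u$. For a good triple,
$\BP\hat T_v\cap\BP\hat T_u$ is a single point, the one where the tangent lines to $C$ at
$v$ and $u$ meet. In particular $u\notin\BP\hat T_v$.

Let $\cM$ be the variety of conics $C$ such that $(C,p,u)$ is good for some $u$. It is
smooth of dimension $k$, with tangent space $H^0(N_C(-p))$, and the reducible conics
form a smooth divisor in it. The map from the universal conic to $Y$ is \'etale at
$(C,u)$. By the uniqueness of the conic through two general points, $\cM$ is
irreducible and this map is birational. Define
$$
\tau:\cM\to\BP T,\qquad \eta:\cM\to\BP N
$$
by sending $C$ to its tangent direction at $p$, and to the image of its plane. Thus
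$\eta(C)=\pi(u)$, and $\eta=\psi\circ\tau$ on the smooth conics.

\begin{lemma}\label{moduli}
The map $\tau$ is birational, and $\eta$ is an isomorphism onto an open set whose
complement has codimension at least two. In particular $\psi$ is birational.
\end{lemma}

\begin{proof}
The map $\eta$ is \'etale because $\pi$ is a submersion at $u$. The map $\tau$ is \'etale
at the smooth conics because they have $N_C=\cO(1)^k$. Recall that if a birational map
of normal varieties maps a prime divisor onto a divisor, then it does so
birationally. The universal conic over $\cM$ is birational to the blow-up of $Y$ at
$p$, and the section defined by $p$ maps to the exceptional divisor by $\tau$. So $\tau$
is birational. Similarly, as $Y$ is QEL, the total space of the family of planes of
the general entry conics is birational to $\BP W$, hence to the blow-up of $\BP W$ along
$Y$. The divisor formed by the conics maps to the exceptional divisor by
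$(C,p)\mapsto(p,\eta(C))$. So $\eta$ is birational, and being \'etale, it is an open
immersion.

It remains to see that every irreducible hypersurface $G\subset\BP N$ meets
$\eta(\cM)$. Let $D\subset Y$ be a component of the divisor cut out by the equation of
$G$. Hyperplane sections of $Y$ are irreducible and reduced, so
$D\not\subset\BP\hat T_p$. The ample divisor $D$ meets a general conic through $p$. Away
from $p$, that conic is mapped by $\pi$ to a point outside $G$, so $p\in D$. It follows
that all lines of $Y$ through a general point $u\in D$ are free. By Lemma \ref{span},
$\hat T_p+\hat T_u=W$.

The rational map from $Y$ to the Hilbert scheme, which sends a point to the conic
joining it to $p$, is defined at $u$. Let $C$ be its value. Since
$u\notin\BP\hat T_p$, either $C$ is smooth, or it is a pair of lines with $p$ and $u$
smooth points on different components. The components are free, so
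$h^0(N_C(-p))=k$. Moving $u$ in $Y$ shows that the evaluation
$H^0(N_C(-p))\to N_{C,u}$ is onto, hence bijective. Thus $(C,p,u)$ is good, and
$\eta(C)=\pi(u)\in G$.
\end{proof}

From now on I identify $\cM$ with its image, so that $\tau=\psi^{-1}$. Let
$\Delta\subset\BP N$ be the closure of the locus of reducible conics. I write these as
$\ell_1\cup\ell_2$ with $p\in\ell_1$. Let $B\subset\BP T$ be the variety of lines of $Y$.
It has dimension $r$ and codimension $r+2$.

\subsection{The inverse transformation}

\begin{lemma}\label{inverse}
1. The map $\psi^{-1}$ has degree $r+2$, its Jacobian hypersurface has support $\Delta$,
and $\deg\Delta=k+1$.

2. Each component of $\Delta$ is, birationally, the exceptional divisor of the blow-up
of $\BP T$ along a component of $B$. At a general point $b$ of such a component of $B$,
$$
\dim\II(b,T)=r+2,\qquad \mult_bJ=r+2 .
$$
\end{lemma}

\begin{proof}
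Let $d$ be the degree of $\psi^{-1}$. A general line $\lambda\subset\BP N$ lies in $\cM$
and is transverse to $\Delta$. The conics it parametrizes form a smooth surface
$S\to\lambda$ with $\deg\Delta$ reducible fibers. Let $F$ be a fiber, and let $\sigma$ be
the section defined by $p$. The normal bundle of $\sigma$ is $\tau^*\cO(-1)$, so
$\sigma^2=-d$.

The hyperplanes containing $\hat T_p$ cut out on $S$ the pencil $|F|$, together with the
fixed curve $2\sigma$ and multiples of the lines $\ell_1$. Intersecting with $\ell_2$
shows that these multiples are equal to one. So $h=F+2\sigma+\sum\ell_1$, and
$h\cdot\sigma=0$ gives
\begin{equation}\label{first}
\deg\Delta=2d-1 .
\end{equation}
Let $\cN$ be the normal bundle of $S$ in $Y\times\lambda$, so
$c_1(\cN)=-K_Y+K_{S/\lambda}$. Evaluation of sections maps the pullback of $T_{\BP N}$ to
$\cN(-\sigma)$. By goodness, its determinant vanishes only on the lines $\ell_1$. Since
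$c_1(\cN)\cdot\ell_2=r+1$,
$$
c_1(\cN)-k\sigma=(k+1)F+(r+1)\textstyle\sum\ell_1 .
$$
Along $\sigma$ the evaluation map is $d\tau$, so the ramification divisor of $\tau$ is
$(r+1)\Delta$. Intersecting with $\sigma$ gives
\begin{equation}\label{second}
(k+1)d=k+1+(r+1)\deg\Delta .
\end{equation}
As $k=2r+2$, equations \eqref{first} and \eqref{second} yield $d=r+2$ and
$\deg\Delta=k+1$. This proves 1.

Because $\ell_2$ is free, every small deformation of $\ell_1$ through $p$ extends to one
of $\ell_1\cup\ell_2$. So $\tau$ maps each component $\Delta_\nu$ of $\Delta$ onto a
component of $B$. The discrepancy of $\Delta_\nu$ is $r+1=\operatorname{codim}B-1$, and
the only divisor with this center and this discrepancy is the exceptional divisor
of the blow-up.

Let $m_\nu\geq1$ be the order of vanishing along $\Delta_\nu$ of the quadrics defining
$\psi$. Since $\psi\circ\tau$ is the identity of $\lambda$, we have
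$1=2d-\sum m_\nu\deg\Delta_\nu$. By \eqref{first}, every $m_\nu$ is $1$. So on the
exceptional divisor $\psi$ is the map $(b,c)\mapsto\II(b,c)$, with $c$ normal to $B$ at
$b$. This map is birational onto $\Delta_\nu$, whence $\dim\II(b,T)=r+2$.

Finally, the standard $k$-form of $\BP N$ with values in $\cO(k+1)$ pulls back, up to a
constant, to $J$ times that of $\BP T$. Comparing orders along $\Delta_\nu$ gives
$k+1=\mult_bJ+(r+1)$.
\end{proof}

\subsection{The Jacobian}
Consider the ordered pairs of lines $(\ell_1,\ell_2)$ such that
$(\ell_1\cup\ell_2,v,u)$ is good for some $v\in\ell_1$, $u\in\ell_2$. They form a smooth
variety. Let $R_1,\dots,R_s$ be its components. Exchanging the two lines defines an
involution $i\mapsto i'$ of the indices.

The members of $R_i$ with $p\in\ell_1$ give a nonempty union $\Delta^i$ of components of
$\Delta$, and a union $B^i=\tau(\Delta^i)$ of components of $B$. By Lemma \ref{inverse},
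the $B^i$ are pairwise disjoint. Letting $p$ vary, I regard $\psi$ as a Cremona
transformation over the field $\BC(Y)$. Each $\Delta^i$ and each $B^i$ is defined and
irreducible over this field, and $\Delta=\bigcup\Delta^i$.

The nodes of the members of $R_i$ sweep out $Y$, by freeness. A general member with
node at $p$ has directions $b\in B^i$ and $b'\in B^{i'}$, each of them a general point of
its component. Call the line $bb'\subset\BP T$ a {\it line of type} $i$. These lines form a
family of dimension $2r$.

\begin{lemma}\label{secant}
Let $bb'$ be a line of type $i$, and let $x=tb+t'b'$ with $tt'\neq0$. Then
$\ker\II(x,\cdot)$ is spanned by $tb-t'b'$, and $dJ_x\neq0$. If $G$ is any factor of $J$,
then
$$
\mult_bG+\mult_{b'}G-\deg G=
\begin{cases}1&\text{if $G$ vanishes on the line $bb'$,}\\ 0&\text{otherwise.}\end{cases}
$$
\end{lemma}

\begin{proof}
By Lemma \ref{inverse}, the spaces $U=\ker\II(b,\cdot)$ and $U'=\ker\II(b',\cdot)$ have
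dimension $r+1$. So they are the images of the constant subspaces of Lemma
\ref{line}. For general $v\in\ell_1$ and $u\in\ell_2$ we have $\hat T_v\cap\hat T_u=\hat p$ and
$\hat T_v+\hat T_u=W$. Lemma \ref{line} now gives
$$
U\cap U'=0,\qquad \II(b,T)+\II(b',T)=N .
$$
Write $T=U\oplus U'\oplus\BC c$. By dimension count, $\II(b,T)\cap\II(b',T)$ is the line
spanned by $\II(b,b')\neq0$. For $w\in U$ and $w'\in U'$,
$$
\II(x,w+w'+\gamma c)=t\,\II(b,w'+\gamma c)+t'\,\II(b',w+\gamma c).
$$
If this vanishes, then $w'+\gamma c\in\BC b'$ and $w+\gamma c\in\BC b$, which gives the
kernel. The image of $\II(x,\cdot)$ is annihilated by the linear form $\phi$ on $N$ with
$$
\phi(\II(b,w'+\gamma c))=t'\gamma,\qquad \phi(\II(b',w+\gamma c))=-t\gamma .
$$
Since $\phi(\II(c,tb-t'b'))=2tt'\neq0$, the derivative of $J$ at $x$ in the direction $c$ is
nonzero.

Restricted to the line, $dJ$ has degree $2r+2$ and vanishes to order at least $r+1$ at
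$b$ and at $b'$. So both orders are exactly $r+1$. Write $J=G_0G_1$, where $G_1$ vanishes on
the line. On the line $dJ=G_0\,dG_1$, so $G_0$ has no zeros there except possibly $b$ and
$b'$. At $b$, the order of $G_0$ is at least $\mult_bG_0$, and the order of $dG_1$ is at least
$\mult_bG_1-1$. These bounds add up to $r+1$, so they are equalities. The same holds at $b'$.
Hence $\deg G_0=\mult_bG_0+\mult_{b'}G_0$. The formula for $G_1$ follows, because
$\mult_bJ+\mult_{b'}J-\deg J=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cremona}]
Only the assertion on $J$ remains to be proved. By Lemma \ref{secant}, a line of type
$i$ is determined by any of its points $x\neq b,b'$, and $b,b'$ are the only zeros of $dJ$ on
it. So the lines of type $i$ sweep out a hypersurface $F_i=F_{i'}$, defined over $\BC(Y)$,
whose components have multiplicity one in $J$. If $j\neq i,i'$, then $F_i$ and $F_j$ have no
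common component.

I claim that the involution has a single orbit. Suppose $j\neq i,i'$, and let $\mu_l$ be the
multiplicity of $F_i$ along $B^l$. Lemma \ref{secant} gives
$$
\mu_i+\mu_{i'}=\deg F_i+1,\qquad \mu_j+\mu_{j'}=\deg F_i .
$$
After exchanging $(i,j)$ with $(i',j')$ if necessary, we have $\mu_i+\mu_j>\deg F_i$. Then
$F_i$ contains the join of a component of $B^i$ and a component of $B^j$. These two
components are disjoint and of dimension $r$, so their join is a hypersurface, and hence a
component of $F_i$. A general point $x$ of the join can be written $x=b_1+b_2$ with
$b_1\in B^i$, $b_2\in B^j$, and then $b_1-b_2\in\ker\II(x,\cdot)$. So $b_1b_2$ is the line of type
$i$ through $x$. But $dJ$ vanishes at $b_2$, which is not in $B^i\cup B^{i'}$. This contradiction
proves the claim.

Next, $\deg\Delta^i=\deg\Delta^{i'}$. Indeed, let $D_i\subset Y\times Y$ be the divisor swept out
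by the surfaces $\ell_1\times\ell_2$ with $(\ell_1,\ell_2)\in R_i$. Its slice over $p$ is
$\pi^*\Delta^i$, which is reduced by Lemma \ref{span}. As $\psi$ is dominant, this slice has
multiplicity $2\deg\Delta^i$ at $p$. So $2\deg\Delta^i$ is the multiplicity of $D_i$ along the
diagonal, and $D_{i'}$, being the transpose of $D_i$, has the same multiplicity.

Since $\deg\Delta=k+1$ is odd, the unique orbit is a fixed point. Thus $s=1$ and $\Delta$ is
irreducible over $\BC(Y)$. A Cremona transformation and its inverse identify the complements
of their Jacobian hypersurfaces. Comparing the groups of units of these complements shows
that $J$ has only one irreducible factor over $\BC(Y)$. This factor defines $F_1$, so it has
multiplicity one.
\end{proof}

\begin{example}
For the quintic del Pezzo threefold in $\BP^6$ one has $r=0$, and $\psi$ is the standard
quadratic transformation of the plane. For a five-dimensional linear section of $\BS_{10}$ one
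has $r=1$, and $\psi$ is the quadro-cubic transformation of $\BP^4$ defined by an elliptic normal
quintic. The hypothesis on $\Pic Y$ is needed: for the scroll $S(1,\dots,1,2)$ the quadrics of
$\II$ are $x_0^2,x_0x_1,\dots,x_0x_k$, and $J$ is a multiple of $x_0^{k+1}$.
\end{example}

\subsection{Linear syzygies}

\begin{proposition}\label{quadrics}
Let $A\subset S^2W^*$ be a linear space of quadrics containing $Y$. Suppose that for general
$z\in W$ the map $A\to W^*$, $Q\mapsto Q(z,\cdot)$, has rank $2k+1$. Then $\dim A\leq\frac52k$.
\end{proposition}

\begin{proof}
Let $A_p\subset A$ be the space of quadrics singular at $p$. Since $Q(p,\cdot)$ vanishes on
$\hat T_p$ for all $Q\in A$, the codimension of $A_p$ is at most $k+1$. As
$(k+1)+(k+r)=\frac52k$, it is enough to show that $\dim A_p\leq k+r$.

Let $Q\in A_p$. Expanding $Q|_Y=0$ to third order at $p$ shows that $Q$ vanishes on $\hat T_p$,
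and that the induced pairing $\Theta=\Theta_Q:T\times N\to\BC$ satisfies
$\Theta(x,\II(x,x))=0$. If $\Theta=0$, then $Q$ descends to a quadric on $N$ that vanishes on the
dense set $\pi(Y)$, so $Q=0$. Polarizing, we get
\begin{equation}\label{syz}
\Theta(x,\II(v,w))+\Theta(v,\II(x,w))+\Theta(w,\II(x,v))=0 .
\end{equation}
Taking $w=x$, we find that when $J(x)\neq0$,
\begin{equation}\label{kernels}
\Theta(x,\cdot)=0\iff\Theta(\cdot,\psi(x))=0 .
\end{equation}
By (a), a general $z\in\hat T_p$ is a general point of $W$. So for general $x\in T$, the map
$Q\mapsto\Theta_Q(x,\cdot)$ has rank at least $(2k+1)-(k+1)=k$ on $A_p$. By \eqref{kernels}, the same
is true of $Q\mapsto\Theta_Q(\cdot,y)$ for general $y\in N$.

Let $x_1,x_2$ be general points of $\BP T$, and let $\lambda\subset\BP N$ be the line through
$\psi(x_1)$ and $\psi(x_2)$. On $\lambda$, the formula $Q\mapsto\Theta_Q(\cdot,y)$ defines a map
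$$
A_p\otimes\cO\longrightarrow\cF:=\ker\big(T^*\otimes\cO(1)\to\cO(r+3)\big),
$$
where the second arrow is the surjection given by evaluation at $\psi^{-1}(y)$. The bundle $\cF$
has rank $k$ and degree $(k+1)-(r+3)=r$. The image of $A_p\otimes\cO$ has rank $k$, so its degree is
at most $r$. The kernel is therefore a subbundle of a trivial bundle, of rank $\dim A_p-k$ and
degree at least $-r$.

Suppose $\dim A_p>k+r$. Then the kernel has a trivial summand. So there is a nonzero $Q\in A_p$
with $\Theta(\cdot,y)=0$ for all $y\in\lambda$. Let $K\subsetneq T$ and $K'\subsetneq N$ be the left and
right kernels of $\Theta$. They have the same dimension, and $x_1,x_2\in K$ by \eqref{kernels}.

For $x\in K$, equation \eqref{syz} says that $\Omega_x(v,w)=\Theta(v,\II(x,w))$ is skew-symmetric.
Hence $\Omega_x$ descends to $T/K$, and $\II(x,\cdot)$ maps $K$ to $K'$. When $N/K'$ is identified with
$(T/K)^*$ by $\Theta$, the induced map $T/K\to N/K'$ is $\Omega_x$. So for $x\in K$, up to a constant,
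$$
J(x)=\det\big(\II(x,\cdot):K\to K'\big)\cdot\det\Omega_x .
$$
Since $J(x_1)\neq0$, the dimension of $T/K$ is even, and $\det\Omega_x$ is the square of a Pfaffian of
positive degree in $x$. Thus $J$ has a multiple root on the general line $x_1x_2$. This contradicts
Theorem \ref{cremona}.
\end{proof}

\section{Case of $\delta=3$}

Let $X$ be as in Theorem \ref{main} with $\delta=3$, let $x\in X$ be a general point, and put
$W=T_xX$. By (b), $n=2k+3$ for some $k\geq0$, and the variety of lines $Y\subset\BP W=\BP^{2k+2}$ is a
linearly normal QEL manifold of dimension $k+1$ and defect one. If $k=0$, then $\delta=n$ and $X$ is a
quadric. Assume $k\geq1$.

Suppose first that $\Pic Y=\BZ\cO(1)$. Then $k$ is even, so $n-3$ is divisible by four. Let
$A\subset S^2W^*$ be the system of quadrics defined by $\II_{X,x}$. Its members contain $Y$. A hyperplane
section of $X$ with multiplicity at least three at $x$ would contain every smooth conic through $x$,
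and hence all of $X$. So $\dim A=a$. By (a), for general $z\in W$ the rank of $\II_{X,x}(z,\cdot)$ is
$\dim\Sec X-n=n-2=2k+1$. Proposition \ref{quadrics} applies, and gives
$$
a\leq\tfrac52k=\tfrac54(n-3).
$$

Otherwise $Y$ is in the list (c), with dimension $q=k+1\geq2$ and linear span $\BP^{2q}$. Segre
varieties are excluded because they have defect two. The Veronese variety spans a larger space, and
so does a hyperplane section of $\BP^\alpha\times\BP^\beta$ with $\alpha,\beta\geq2$. The projection of
$v_2(\BP^q)$ from the span of $v_2(\BP^s)$ spans a $\BP^{2q}$ only for $s=q-2$, and then it is the scroll
$S(1,\dots,1,2)$. By (d), $X$ is isomorphic to a smooth hyperplane section of $G(2,q+3)$. Since $\cO(1)$
generates $\Pic X$, the given embedding is a projection of the Pl\"ucker embedding. \qed

\section{Case of $\delta\geq4$}

Let $X'$ be a general linear section of $X$ of codimension $\delta-3$. By (b), $X'$ is an LQEL manifold of
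defect three, and it has the same values of $a$ and $n-\delta$ as $X$. If $X'$ satisfies 2. of Theorem
\ref{main}, then so does $X$. If $X'$ is a quadric, then so is $X$.

By \S4, in the remaining case the variety of lines of $X'$ is a scroll $S(1,\dots,1,2)$ of dimension
$q\geq2$ and degree $q+1$. It is a general linear section of the variety of lines $Y$ of $X$. So $Y$ is a
smooth variety of minimal degree $q+1\geq3$ and of dimension $q+\delta-3\geq3$. By the theorem of del Pezzo
and Bertini \cite{EH}, $Y$ is a rational normal scroll. The dimension of a smooth scroll is at most its
degree, with equality only for a Segre variety. Hence $\delta=4$ and $Y=\BP^1\times\BP^q$. By (d),
$X\simeq G(2,q+3)$, and as before the embedding is a projection of the Pl\"ucker embedding. \qed

\begin{remark}
In case 2. of Theorem \ref{main}, the secant variety of $X$ has codimension at most $\frac14(n-\delta)-1$.
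The classification of LQEL manifolds with $\delta\geq3$ is thus reduced to the range
$n-\delta+1\leq a\leq\frac54(n-\delta)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ESB} L. Ein and N. Shepherd-Barron, {\it Some special Cremona transformations},
Amer. J. Math. 111 (1989).

\bibitem{EH} D. Eisenbud and J. Harris, {\it On varieties of minimal degree (a centennial account)},
Proc. Sympos. Pure Math. 46, Part 1, 1987.

\bibitem{Fu} B. Fu, {\it Inductive characterizations of hyperquadrics}, Math. Ann. 340 (2008).

\bibitem{FH} W. Fulton and J. Hansen, {\it A connectedness theorem for projective varieties, with
applications to intersections and singularities of mappings}, Ann. of Math. 110 (1979).

\bibitem{GH} P. Griffiths and J. Harris, {\it Algebraic geometry and local differential geometry},
Ann. Sci. \'Ecole Norm. Sup. 12 (1979).

\bibitem{Han} K. Han, {\it Classification of secant defective manifolds near the extremal case},
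arXiv:1108.4264.

\bibitem{HL} J.-M. Hwang and Q. Li, {\it Characterizing symplectic Grassmannians by varieties of minimal
rational tangents}, J. Differential Geom. 119 (2021).

\bibitem{IR2} P. Ionescu and F. Russo, {\it Varieties with quadratic entry locus, II},
Compos. Math. 144 (2008), arXiv:math/0703531.

\bibitem{IRcc} P. Ionescu and F. Russo, {\it Conic-connected manifolds},
J. Reine Angew. Math. 644 (2010).

\bibitem{Kol} J. Koll\'ar, {\it Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{Lrigid} J.M. Landsberg, {\it On the infinitesimal rigidity of homogeneous varieties},
Compositio Math. 118 (1999).

\bibitem{Lgh} J.M. Landsberg, {\it Griffiths-Harris rigidity of compact Hermitian symmetric spaces},
J. Differential Geom. 74 (2006).

\bibitem{Mok} N. Mok, {\it Recognizing certain rational homogeneous manifolds of Picard number 1 from their
varieties of minimal rational tangents}, Third International Congress of Chinese Mathematicians,
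AMS/IP Stud. Adv. Math. 42, 2008.

\bibitem{R1} F. Russo, {\it Varieties with quadratic entry locus, I}, Math. Ann. 344 (2009),
arXiv:math/0701889.

\bibitem{Rbook} F. Russo, {\it On the geometry of some special projective varieties},
Lecture Notes of the Unione Matematica Italiana, Springer, 2016.

\bibitem{Sch} F.-O. Schreyer, {\it A standard basis approach to syzygies of canonical curves},
J. Reine Angew. Math. 421 (1991).

\bibitem{Zak} F.L. Zak, {\it Tangents and secants of algebraic varieties},
Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
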